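\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PK}{P_{\mathrm K}}
\newcommand{\PKZ}{P_{\mathrm{KZ}}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}

\title[The Functions of Kauers and Kauers--Zeilberger]
{The Rational Functions of Kauers and of Kauers--Zeilberger have Positive Taylor Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $e_j$ be the $j$th elementary symmetric polynomial in four variables, and call a power series positive if all its coefficients are positive. In 2007, M. Kauers conjectured that $1/(1-e_1+\frac{64}{27}e_3)$ is positive. In [Experiment. Math. 17: 341--345, 2008], M. Kauers and D. Zeilberger conjectured the same for $1/(1-e_1+2e_3+4e_4)$. We show that, for $b>0$, the function $1/(1-e_1+be_3)$ is positive exactly when the cubic $1-4s+4bs^3$ has only real roots. We also show that, for $\beta>0$, the function
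$$(1-e_1+2e_3+4e_4)^{-\beta}$$
is positive exactly when $\beta\ge1$. In particular, both conjectures are true.
\end{abstract}

\maketitle

\section{Introduction}

Let $e_j$ denote the $j$th elementary symmetric polynomial in $t=(t_1,\dots,t_d)$. Let $P$ be a real linear combination of $1,e_1,\dots,e_d$ with $P(0)=1$. Such a polynomial is determined by its \emph{diagonal} $\tilde P(s)=P(s,\dots,s)$. For $\beta>0$, we write
$$P^{-\beta}=\sum_{k\in\mathbb N^d}c(k)\,t^k,$$
and we put $c(k)=0$ if $k$ has a negative entry. We say that $P^{-\beta}$ is \emph{positive} if $c(k)>0$ for all $k\in\mathbb N^d$. An index $k$, or its coefficient $c(k)$, is \emph{balanced} if any two entries of $k$ differ by at most $1$. By symmetry, there is just one balanced coefficient of each degree $|k|=k_1+\dots+k_d$.

\begin{remark}\label{pringsheim}
If $P$ is non-constant and $P^{-\beta}$ has no negative coefficient, then $\tilde P$ has a positive root. This is Pringsheim's theorem applied to $\tilde P^{-\beta}$.
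\end{remark}

This paper concerns two polynomials for which that necessary condition only just holds.

\begin{example}
For $d=4$, let
$$\PK=1-e_1+\tfrac{64}{27}e_3,\qquad \PKZ=1-e_1+2e_3+4e_4.$$
Their diagonals are $(1-\frac83s)^2(1+\frac43s)$ and $(1-2s-2s^2)^2$. In each case the only positive root is a double root, and it disappears if the last coefficient is increased.
\end{example}

Positivity problems of this kind go back to Szeg\H{o} \cite{Sz}. Askey and Gasper \cite{AG2} proved the positivity of $1/(1-e_1+4e_3)$ for $d=3$, and an elementary proof was given by Gillis, Reznick and Zeilberger \cite{GRZ}. For $d=4$, the problem of Lewy and Askey \cite{AG1} leads to the function $1/e_2(1-t_1,\dots,1-t_4)$. Computer experiments led Kauers \cite{K} to conjecture that $1/\PK$ is positive. Using a positivity-preserving operator of Straub \cite{St}, Kauers and Zeilberger \cite{KZ} arrived at the same conjecture for $1/\PKZ$, which is a strengthening of the Lewy--Askey problem. Both conjectures are restated in \cite{SZ}.

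\begin{question}\label{Q}
Are $1/\PK$ and $1/\PKZ$ positive?
\end{question}

The Lewy--Askey problem itself was solved by Scott and Sokal \cite[Corollary 1.6]{SS}. They proved that, for $\beta>0$, the function $e_2^{-\beta}$ is completely monotone on $(0,\infty)^4$ if and only if $\beta\ge1$. More recently, Wei \cite{W} proved that $Q^{-\beta}$ is completely monotone for all large $\beta$ whenever $Q$ is homogeneous and has the half-plane property. These results give information on $Q(a-t)^{-\beta}$ for $a\in(0,\infty)^d$. They do not cover $\PK$ or $\PKZ$, because the diagonal of $Q(a-t)$ has no negative root. Straub and Zudilin \cite{SZ} showed that the coefficients $c(n,n,n,n)$ of $1/\PKZ$ are the positive numbers $\sum_j\binom nj^2\binom{2j}n^2$, and the asymptotics of such diagonal coefficients were studied in \cite{BMPS}. As far as we know, Question \ref{Q} has remained open for both functions. The next theorem answers it and identifies the exact range of the parameters.

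\begin{theorem}\label{main}
Let $d=4$, and let $b$ and $\beta$ be positive real numbers.
\begin{enumerate}
\item The function $1/(1-e_1+be_3)$ is positive if and only if all roots of $1-4s+4bs^3$ are real, that is, $b\le 64/27$.
\item The function $\PKZ^{-\beta}$ is positive if and only if $\beta\ge1$.
\end{enumerate}
For the remaining values of $b$ and $\beta$, some coefficient is negative.
\end{theorem}

\begin{corollary}\label{coro}
For $d=4$ and real numbers $b_3,b_4$, let $h=1/(1-e_1+b_3e_3+b_4e_4)$.
\begin{enumerate}
\item If $b_3\le2$ and $b_4\le4$, or if $b_3\le64/27$ and $b_4\le0$, then $h$ is positive.
\item If $b_3=2$, then $h$ is positive if and only if $b_4\le4$.
\end{enumerate}
\end{corollary}

\begin{remark}
The new content of Theorem \ref{main} is its two ``if'' statements. The converse in (1) follows from Remark \ref{pringsheim}, and the converse in (2) is deduced from the theorem of Scott and Sokal.
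\end{remark}

Theorem \ref{main}(1) resembles a result of Anand and Chavan \cite{AC}. To decide whether the reciprocal of a cubic is a Hausdorff moment sequence, they separate the contributions of its roots, read off the sign of the leading contribution, and bound the rest by elementary inequalities. Non-real leading roots then produce a failure of positivity that may appear only at a high order. Here we use the roots of $\tilde P$ to choose coordinates in which $P$ becomes a quadric. Wave-type equations for the quadric then isolate the contribution of the double root. It appears with the factor $\beta-1$, so it is absent precisely in the conjectured cases. What remains is a short recurrence for the balanced coefficients, and Lemma \ref{reduce} shows that these control all the others. The wave equation for powers of a Lorentz form is classical and is due to M. Riesz. A reduction to the diagonal for the polynomials $1-e_1+be_d$ appears in \cite{GRZ}. Straub and Zudilin \cite{SZ} asked for such a reduction in general; we do not settle that question.

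The following values illustrate the theorem.

\begin{example}\label{values}
\begin{enumerate}
\item The balanced coefficients of $1/\PKZ$ of degrees $0,\dots,12$ are
$$1,\ 1,\ 2,\ 4,\ 4,\ 10,\ 20,\ 34,\ 40,\ 112,\ 240,\ 400,\ 544.$$
\item The balanced coefficients of $\PKZ^{-\beta}$ of degrees $0,\dots,4$ are
$$1,\quad \beta,\quad \beta(\beta+1),\quad \beta^2(\beta+3),\quad \beta(\beta^3+6\beta^2+3\beta-6).$$
For $\beta=4/5$ these are all positive, although a negative coefficient must occur later.
\item The balanced coefficients of $1/\PK(3t)=1/(1-3e_1+64e_3)$ of degrees $0,\dots,12$ are
\begin{gather*}
1,\ 3,\ 18,\ 98,\ 408,\ 2484,\ 14996,\ 80658,\ 331992,\\
2458776,\ 15557616,\ 83411280,\ 371488704.
\end{gather*}
The first five come from direct expansion, and the others from the recurrences in Lemma \ref{K}.
\end{enumerate}
\end{example}

\section{Proof of Theorem \ref{main}}

Throughout, $h=P^{-\beta}$, $\partial_i=\partial/\partial t_i$, and $\mathbf 1_S$ is the indicator vector of a set $S$ of indices. We need four lemmas. The first holds in any number of variables.

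\begin{lemma}\label{reduce}
Let $d\ge2$ and $P=1-b_1e_1+\sum_{j\ge2}b_je_j$, where $b_1>0$ and $b_j\ge0$. Let $\beta>0$. If the balanced coefficients of $h$ of degree at most $N$ are positive, then so are all its coefficients of degree at most $N$.
\end{lemma}

\begin{proof}
With $t'=(t_3,\dots,t_d)$, write $P=A-B(t_1+t_2)+Ct_1t_2$, where $A,B,C$ depend only on $t'$. Then
$$B=b_1-\sum_{j\ge2}b_je_{j-1}(t'),\qquad C=\sum_{j\ge2}b_je_{j-2}(t').$$
Hence $C/B=\sum_l\rho_lt^l$, where $\rho_l\ge0$ and only indices with $l_1=l_2=0$ occur. The operator $B(\partial_1-\partial_2)-C(t_1\partial_1-t_2\partial_2)$ annihilates $P$, and therefore $h$. Divide by $B$ and compare coefficients to get
$$(k_1+1)\,c(k+\mathbf 1_{\{1\}})-(k_2+1)\,c(k+\mathbf 1_{\{2\}})=(k_1-k_2)\sum_l\rho_l\,c(k-l).$$
We argue by induction on the degree. Suppose that all coefficients of degree less than $|j|$ are positive and that $j_1\ge j_2+2$. Taking $k=j-\mathbf 1_{\{1\}}$ gives
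$$j_1\,c(j)\ge(j_2+1)\,c(j_1-1,j_2+1,j_3,\dots,j_d).$$
By symmetry, the same holds for any two entries that differ by at least $2$. Each such move lowers $\sum j_i^2$, so finitely many of them lead to a balanced index.
\end{proof}

From now on $d=4$. For $n\in\mathbb N$, put
\begin{align*}
x_n&=c(n,n,n,n), & y_n&=c(n+1,n,n,n),\\
z_n&=c(n+1,n+1,n,n), & w_n&=c(n+1,n+1,n+1,n).
\end{align*}
These are the balanced coefficients. We also use
$$p_n=c(n+1,n,n,n-1),\qquad q_n=c(n+2,n,n,n),\qquad r_n=c(n,n,n,n-2).$$
When $n$ is fixed we drop the subscript. The superscripts $\pm$ denote the values at $n\pm1$, so that $x^+=x_{n+1}$ and $w^-=w_{n-1}$. Finally, we set
$$m=n+1,\qquad \nu=n+\beta-1,\qquad \mu=\nu+1,\qquad \sigma=m+\nu.$$

\begin{lemma}\label{first}
If $P=1-b_1e_1+b_3e_3+b_4e_4$ and $\beta>0$, then for $n\ge0$,
\begin{align}
b_1(3m+\mu)w&=mx^++b_3(m+3\mu)y+b_4\mu x,\label{A}\\
b_1(3m+\nu)z&=mw+b_3\sigma x+2b_3\nu p+b_4\nu w^-,\label{B}\\
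my&=b_1\sigma x+2b_1mp-b_3(m+3\nu)z^--b_4\nu y^-,\label{C}\\
2b_1\nu r^+&=3b_1(\sigma+2)z-(m+2)w-b_3(m+3\nu+2)x-b_4\nu w^-.\label{D}
\end{align}
\end{lemma}

\begin{proof}
Let $k$ have $j$ entries equal to $m$ and $4-j$ entries equal to $n$. For $S\subseteq\{1,2,3,4\}$, let $u$ be the number of $i\in S$ with $k_i=m$, let $v=|S|-u$, and let $\pi_S$ be the coefficient of $\prod_{i\in S}t_i$ in $P$. For a function $\ell$ of $(u,v)$, put
$$T(\ell)=\sum_S\pi_S\,\ell(u,v)\,c(k-\mathbf 1_S).$$
The coefficient of $t^k$ in the identity $P\,t_i\partial_ih=-\beta h\,t_i\partial_iP$ gives
$$k_iT(1)=(1-\beta)\sum_{S\ni i}\pi_S\,c(k-\mathbf 1_S).$$
Summing over the two kinds of entries, we get $jmT(1)=(1-\beta)T(u)$ and $(4-j)nT(1)=(1-\beta)T(v)$. Note that $1-\beta=n-\nu$. So, for $\beta\ne1$, we have $T(\ell_0+\ell_1u+\ell_2v)=0$ whenever
$$(n-\nu)\ell_0+jm\ell_1+(4-j)n\ell_2=0.$$
The four formulas arise, in order, from the choices
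\begin{align*}
j&=4,\ \ell=4m+(\nu-n)u; & j&=3,\ \ell=3m+\nu u-3mv;\\
j&=1,\ \ell=3m+3\nu u-mv; & j&=3,\ \ell=m+2+\nu u-(m+2+2\nu)v.
\end{align*}
Each $c(k)$ is a polynomial in $\beta$, so the formulas also hold for $\beta=1$.
\end{proof}

The next two lemmas use the double root of the diagonal. Put $\lambda=\sqrt3-1$ and $\varepsilon=1-\lambda$. Then $\lambda^2=2-2\lambda$ and $\frac14<\varepsilon<\frac27$.

\begin{lemma}\label{KZ}
Let $P=\PKZ$, $\beta>0$ and $n\ge1$. Let $G_n$ be the coefficient of $(t_1t_2t_3t_4)^n$ in $P^{-\beta-1}\prod_i(1+\lambda t_i)$. Then
\begin{align}
my&=\sigma x+2\nu w^-,\label{y}\\
mp&=(m+3\nu)z^-+2\nu y^-+\nu w^-,\label{p}\\
mw&=(3m+\nu)z-2my-4\nu p,\label{w}\\
3m^2z&=2\sigma(\sigma+2)x+8\sigma\nu w^-+12\nu^2z^-+\beta(\beta-1)G_n\label{z}\\
&\quad+4\varepsilon\nu\bigl[2nx-(4n+\nu)w^-+3(m-\nu)z^-+6\nu y^-\bigr].\notag
\end{align}
\end{lemma}

\begin{proof}
Let $\varphi_i=(1-(1+\sqrt3)t_i)/(1+\lambda t_i)$. Then
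\begin{equation}\label{quadric}
6P=e_2(\varphi)\prod_i(1+\lambda t_i),
\end{equation}
since both sides are symmetric, affine in each variable, and have the same diagonal. Thus $h=6^\beta f(\varphi)\prod_i(1+\lambda t_i)^{-\beta}$, where $f=e_2^{-\beta}$. Under this correspondence between $h$ and $f$, the operator
$$N_i=\partial_i+\lambda(2t_i\partial_i+\beta)+\lambda^2(t_i^2\partial_i+\beta t_i)$$
becomes $-2\sqrt3\,\partial/\partial\varphi_i$.

Euler's identity for $f$ becomes
$$\sum_i\bigl[(1-2t_i-2t_i^2)\partial_i-2\beta t_i\bigr]h=4\beta h.$$
At the index $(n,n,n,n)$ this gives \eqref{y}, for every $n\ge0$. At $(n+1,n,n,n)$ it gives
\begin{equation}\label{q}
(m+1)q+3mz=(4\sigma+2)y+2\mu x+6\nu p.
\end{equation}
Combining \eqref{y} with \eqref{C} and \eqref{B}, we obtain \eqref{p} and \eqref{w}. Combining \eqref{D}, \eqref{y} and \eqref{A}, all taken at $n-1$, we obtain
\begin{equation}\label{r}
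2(\nu-1)r=3\sigma z^--(4n+\nu+2)w^-+nx+6\nu y^-.
\end{equation}

Next, differentiation in the variables $\varphi_i$ shows that
$$\sum_{i\ne j}f_{\varphi_i\varphi_j}-2\sum_if_{\varphi_i\varphi_i}=6\beta(\beta-1)e_2^{-\beta-1}.$$
In terms of $h$, this says that
$$\Bigl(\sum_{i\ne j}N_iN_j-2\sum_iN_i^2\Bigr)h=12\beta(\beta-1)P^{-\beta-1}\prod_i(1+\lambda t_i).$$
Take the coefficient of $(t_1t_2t_3t_4)^n$ and divide by $4$. By symmetry, the left side becomes the coefficient of that monomial in $(3N_1N_2-2N_1^2)h$. Hence
\begin{align*}
3\beta(\beta-1)G_n={}&3m^2z-2m(m+1)q+2\lambda m(\sigma-2)y\\
&+\lambda^2\bigl[(\sigma^2-2\sigma-4n\nu)x+6m\nu p\bigr]\\
&+2\lambda^3(\sigma+2)\nu w^-+\lambda^4\nu\bigl[3\nu z^--2(\nu-1)r\bigr].
\end{align*}
Eliminate $q,y,p,r$ by \eqref{q}, \eqref{y}, \eqref{p} and \eqref{r}. Using $\lambda^2=2-2\lambda$, $\lambda^3=6\lambda-4$ and $\lambda^4=12-16\lambda$, and dividing by $3$, we arrive at \eqref{z}.
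\end{proof}

For the other polynomial, we rescale the variables so that the double root is $1$.

\begin{lemma}\label{K}
Let $P=\PK(3t/8)=1-\frac38e_1+\frac18e_3$ and $\beta=1$. Then for $n\ge1$,
\begin{align}
66mp&=2nx+24nw^-+(44n+17)z^--(4n-1)x^-,\label{Kp}\\
88my&=(68n+33)x+24nw^-+6z^--(4n-1)x^-,\label{Ky}\\
192m^3x^+&=(104n^2+122n+27)my+(16n^3+38n^2+30n+9)x\label{Kx}\\
&\quad-18mnp-3n(8n^2+10n+3)w^-,\notag\\
3w&=2x^++y,\label{Kw}\\
3(4n+3)z&=8mw+(2n+1)x+2np.\label{Kz}
\end{align}
\end{lemma}

\begin{proof}
Formulas \eqref{Kw} and \eqref{Kz} are \eqref{A} and \eqref{B}. For the others, let $v_i=(5+t_i)/(1-t_i)$. Comparing diagonals, we find that
$$144P=(e_2(v)-6)\prod_i(1-t_i).$$
Thus $h=144f(v)\prod_i(1-t_i)^{-1}$, where $f=1/(e_2-6)$. Consider the operators
$$A_i=\frac{\partial}{\partial v_i},\qquad B_i=v_iA_i+\frac12,\qquad C_i=v_i^2A_i+v_i,$$
and let $\bA,\bB,\bC$ be their sums over $i$. In the following table, $e_j$ means $e_j(v)$. The entries are obtained by differentiating and using $e_2f=1+6f$.
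\begin{align*}
\bA f&=-3e_1f^2,\qquad \bB f=-12f^2,\qquad \bC f=(3e_3-6e_1)f^2,\\
\bA^2f&=-12f^2+18e_1^2f^3,\qquad \bB^2f=24f^2+288f^3,\\
\bB\bA f&=3e_1f^2+72e_1f^3,\\
\bB\bC f&=(3e_3+6e_1)f^2+(144e_1-72e_3)f^3,\\
\bA\bC f&=6f+12f^2+(36e_1^2-18e_1e_3)f^3,\\
\textstyle\sum A_i^2f&=-4f^2+(6e_1^2-24)f^3,\\
\textstyle\sum(v_iA_i^2+A_i)f&=-e_1f^2+(12e_1+6e_3)f^3,\\
\textstyle\sum B_i^2f&=f+24f^2+(144-4e_1e_3-8e_4)f^3,\\
\textstyle(\bC^2-3\sum C_i^2)f&=12f+504f^2+(2592-144e_1^2-216e_4)f^3.
\end{align*}
For the last line, put $a_i=v_i\bigl(e_2|_{v_i=0}-6\bigr)$. Then $C_i^2f=2a_i^2f^3$, and
$$C_iC_jf=2a_ia_jf^3-v_iv_j(v_kv_l-6)f^2\quad\text{when }\{i,j,k,l\}=\{1,2,3,4\}.$$
Moreover, $(\sum a_i)^2-3\sum a_i^2=6e_2e_4-144e_4-72e_1^2+216e_2$.

The table shows that $f$ is annihilated by each of the three operators
\begin{gather*}
\textstyle\bB^2+2\bB-4\bA^2+12\sum A_i^2,\\
\textstyle12\sum(v_iA_i^2+A_i)+\bB\bC-\bC-4\bB\bA-4\bA,\\
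\textstyle\bC^2-3\sum C_i^2-27\sum B_i^2+6\bA\bC-4\bA^2+\frac92\bB^2+7\bB-21.
\end{gather*}
Note that $v_iA_i^2+A_i=\frac12(A_iB_i+B_iA_i)$. Put $E_i=\partial_i$, $H_i=t_i\partial_i+\frac12$ and $F_i=t_i^2\partial_i+t_i$. On passing from $f$ to $h$, the operators $6A_i$, $6B_i$ and $6C_i$ become
$$E_i-2H_i+F_i,\qquad 5E_i-4H_i-F_i,\qquad 25E_i+10H_i+F_i,$$
respectively. Now take the coefficient of $(t_1t_2t_3t_4)^n$ in the three resulting equations for $h$. Writing
$$R=n^2z^--n(n-1)r,\qquad U=n(2n+1)w^-,$$
we get, after removing constant factors, $\mathcal E_1=\mathcal E_2=\mathcal E_3=0$, where
\begin{align*}
\mathcal E_1={}&21m^2z+11m(m+1)q-16m(3n+1)y\\
&+(18n^2+2n-3)x-18mnp+8U-3R,\\
\mathcal E_2={}&105m^2z+55m(m+1)q-16m(3n+5)y\\
&-(60n^2+62n+15)x-36mnp-8U+3R,\\
\mathcal E_3={}&1767m^2z-1111m(m+1)q-4m(6n-35)y\\
&-(210n^2+418n+237)x+306mnp+68U+15R.
\end{align*}
The combinations $(5\mathcal E_1-\mathcal E_2)/(6n)$ and $(21\mathcal E_1+16\mathcal E_2+\mathcal E_3)/36$ give
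\begin{align}
32my+9mp&=(25n+12)x+8(2n+1)w^--3nz^-+3(n-1)r,\label{K1}\\
108m^2z&=m(50n+41)y+(22n^2+38n+15)x+18mnp-3U.\label{K2}
\end{align}
Also, \eqref{C} at $n$ and \eqref{D} at $n-1$ read
\begin{align*}
8my&=3(2n+1)x+6mp-(4n+1)z^-,\\
6(n-1)r&=9(2n+1)z^--8(n+2)w^--(4n-1)x^-.
\end{align*}
Solving these together with \eqref{K1}, we obtain \eqref{Kp} and \eqref{Ky}. Eliminating $z$ and $w$ from \eqref{K2}, \eqref{Kw} and \eqref{Kz}, we obtain \eqref{Kx}.
\end{proof}

\begin{remark}\label{monotone}
If $1/P$ is positive and $Q$ is a polynomial with non-negative coefficients and $Q(0)=0$, then $1/(P-Q)=\sum_{j\ge0}Q^j/P^{j+1}$ is positive.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with (1). The minimum of $1-4s+4bs^3$ on $(0,\infty)$ is $1-8/(3\sqrt{3b})$, and there is always exactly one negative root. Hence all roots are real if $b\le64/27$, while there is no positive root if $b>64/27$. In the latter case, Remark \ref{pringsheim} gives a negative coefficient. By Remark \ref{monotone}, it remains to treat $b=64/27$, and we use the normalization of Lemma \ref{K}.

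We claim that, for every $n\ge3$, the balanced coefficients of degree at most $4n$ are positive and
\begin{equation}\label{HK}
x^-\le\frac{3n}{n-1}\,x,\qquad w^-\le2x,\qquad z^-\le4x.
\end{equation}
The balanced coefficient of degree $j\le12$ is $8^{-j}$ times the number listed in Example \ref{values}(3). These values give $x_2<3.7x_3$, $w_2<1.8x_3$ and $z_2<2.7x_3$, which proves the claim for $n=3$.

Suppose that the claim holds for some $n\ge3$. Then $p>0$ by Lemma \ref{reduce}. Since $3n(4n-1)/(n-1)\le12n+14$, formulas \eqref{Kp} and \eqref{Ky} yield
$$66mp\le(226n+68)x,\qquad 88my\ge(56n+19)x+24nw^-.$$
In particular, $p\le\frac72x$ and $y>0$. Inserting these two bounds in \eqref{Kx}, we get
\begin{align*}
16896m^3\Bigl(x^+-\frac{n}{3m}x\Bigr)&\ge(1600n^3-4536n^2-794n+1305)x\\
&\quad+24n(16n^2+12n-6)w^-,\\
16896m^3\Bigl(x^+-\frac y4\Bigr)&\ge(4544n^3+440n^2+326n+393)x\\
&\quad-24n(32n^2+84n+54)w^-.
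\end{align*}
The first right-hand side is positive for $n\ge3$. Since $w^-\le2x$, the second is at least $(3008n^3-3592n^2-2266n+393)x$, which is also positive. Thus $0<x\le(3m/n)x^+$ and $y\le4x^+$. By \eqref{Kw}, we have $0<w\le2x^+$. By \eqref{Kz}, we have $z>0$ and
$$(12n+9)z\le16mx^++(9n+1)x\le44mx^+\le4(12n+9)x^+.$$
This is the claim for $n+1$. Part (1) now follows from Lemma \ref{reduce}.

We turn to the ``if'' part of (2). A product of positive series is positive, so we may assume that $1\le\beta<2$. We carry out the following argument first for $\beta=1$ and then for $1<\beta<2$. Put $\theta=m-\nu=2-\beta$. Then $0<\theta\le1$ and $n\le\nu\le m\le\mu$.

We claim that, for every $n\ge1$, the balanced coefficients of degree at most $4n$ are positive and
\begin{equation}\label{HKZ}
2y^-\le w^-,\qquad z^-\le w^-,\qquad w^-\le\kappa_nx,
\end{equation}
where $\kappa_1=1$ and $\kappa_n=\frac32$ for $n\ge2$. For $n=1$ this follows from Example \ref{values}(2), since $x_1-w_0=\beta(\beta^3+5\beta^2-6)\ge0$.

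Suppose that the claim holds for some $n\ge1$. By Lemma \ref{reduce}, all coefficients of $h$ of degree at most $4n$ are positive. It follows that $\beta(\beta-1)G_n\ge0$. Indeed, this is trivial for $\beta=1$. For $\beta>1$ we have $P^{-\beta-1}=h/P$, and $1/P$ is already known to be positive.

Using $\frac14<\varepsilon<\frac27$ and $n\le\nu\le m$, we bound the coefficients on the right of \eqref{z} as follows:
\begin{align*}
2\sigma(\sigma+2)+8\varepsilon n\nu&\ge2\sigma(2m+1)+2n\nu=2m(2\sigma+\mu),\\
8\sigma-4\varepsilon(4n+\nu)&\ge4m+6\nu+4,\\
12\nu+12\varepsilon(m-\nu)&\ge3(m+3\nu),\qquad 24\varepsilon\ge6.
\end{align*}
In view of \eqref{p}, this gives
\begin{equation}\label{zlow}
3m^2z\ge2m(2\sigma+\mu)x+\nu(4m+3\nu+4)w^-+3m\nu p.
\end{equation}
In particular $z>0$, and $y>0$ by \eqref{y}. Also, $mp\le(m+5\nu)w^-$ by \eqref{p} and \eqref{HKZ}. Hence, for $\gamma\in\{2,3\}$, formulas \eqref{w}, \eqref{y} and \eqref{zlow} yield
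\begin{equation}\label{wlow}
3m^3\bigl(w-(3-\gamma)z\bigr)\ge X_\gamma\,x+\nu W_\gamma\,w^-,
\end{equation}
where
\begin{align*}
X_\gamma&=2m\bigl[(\gamma m+\nu)(2\sigma+\mu)-3m\sigma\bigr],\\
W_\gamma&=(\gamma m+\nu)(4m+3\nu+4)-12m^2-3\bigl((4-\gamma)m-\nu\bigr)(m+5\nu).
\end{align*}

First take $\gamma=2$. Since $\sigma\ge2\nu$ and $\nu\ge m-1$, we have
$$X_2=2m\bigl[\sigma(m+2\nu)+\mu(2m+\nu)\bigr]\ge2m\nu(4m+5\nu+3)\ge2m\nu(9m-2).$$
The expression $W_2=18\nu^2-17m\nu-10m^2+8m+4\nu$ increases with $\nu$ for $\nu\ge m-1$. So $W_2\ge-(9m^2+7m-14)$. As $2m(9m-2)\ge\frac32(9m^2+7m-14)$ for all $m$, it follows from \eqref{HKZ} and \eqref{wlow} that $w\ge z$.

Next take $\gamma=3$. By \eqref{y}, we have $m(x+2y)=(3m+2\nu)x+4\nu w^-$. Therefore \eqref{wlow} gives
\begin{align*}
15m^3w-18m^2\mu(x+2y)&\ge2m\bigl[5n(3m+2\nu)+3\mu\theta\bigr]x\\
&\quad+\nu\bigl[8\nu\mu-\theta(97\nu+12+15\theta)\bigr]w^-\\
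&\ge n\bigl[10m(3m+2\nu)x-(89\nu+19)w^-\bigr].
\end{align*}
In the last step we used $\theta\le1\le\nu$ and $\theta\nu=\theta(m-\theta)\le n$. The final bracket is non-negative. For $n=1$, this holds because $w^-\le x$ and $\nu\le2$, so that $120+40\nu\ge89\nu+19$. For $n\ge2$, it holds because $m\ge3$ and $\nu\ge2$, so that $10m(3m+2\nu)\ge150\nu\ge\frac32(89\nu+19)$. We conclude that
$$w\ge\frac{6\mu}{5m}(x+2y).$$
In particular, $w\ge2y$. Since $\mu\ge m$, we also have
$$\Bigl(\frac73m+\mu\Bigr)w\ge4\mu(x+2y)\ge4\mu x+(2m+6\mu)y.$$
Formula \eqref{A} now gives
$$mx^+=(3m+\mu)w-4\mu x-(2m+6\mu)y\ge\tfrac23mw.$$
This is the claim for $n+1$, and the positivity of $h$ follows from Lemma \ref{reduce}.

For the converse, suppose that $\PKZ^{-\beta}$ has no negative coefficient. In \eqref{quadric}, put $\varphi_i=1-2\sqrt3\,u_i$. Then $t_i=u_i/(1-\lambda u_i)$ and
$$e_2(\varphi)^{-\beta}=6^{-\beta}\,h\Bigl(\frac{u_1}{1-\lambda u_1},\dots,\frac{u_4}{1-\lambda u_4}\Bigr)\prod_i(1-\lambda u_i)^{-\beta}.$$
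Hence $f=e_2^{-\beta}$ has non-negative coefficients as a power series in the variables $1-\varphi_i$. By the Gauss--Lucas theorem applied to $\prod_i(s+\varphi_i)$, the polynomial $e_2$ does not vanish when all $\varphi_i$ have positive real part. So this series converges for $|1-\varphi_i|<1$. It follows that $(-1)^{|k|}\partial^kf\ge0$ on $(0,1]^4$ for all $k$. By homogeneity, the same holds on $(0,\infty)^4$. Thus $e_2^{-\beta}$ is completely monotone, and $\beta\ge1$ by \cite[Corollary 1.6]{SS}.
\end{proof}

To obtain Corollary \ref{coro}, combine Theorem \ref{main} with Remark \ref{monotone}. For $b_3=2$ and $b_4>4$, the diagonal $(1-2s-2s^2)^2+(b_4-4)s^4$ has no real root, and Remark \ref{pringsheim} applies.

\end{document}
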